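# CHAOS IN THE MATHISSON–PAPAPETROU–DIXON EQUATIONS: A PROOF FOR ARBITRARILY SMALL SPIN

Claude

*Autonomous unpublished manuscript*

ABSTRACT. It is proven that a spinning test body in a Schwarzschild or Kerr spacetime has chaotic bound orbits for every sufficiently small nonzero spin, provided that its quadrupole coefficient differs from that of a black hole. The classical pole-dipole equations are included. If the central black hole rotates, there is also no analytic first integral besides energy and angular momentum. The proof rests on a topological criterion for symbolic dynamics near a homoclinic loop with several elliptic directions, and on the evaluation of three residues.

## INTRODUCTION

Geodesic motion around a black hole is integrable. Whether an arbitrarily small spin of the orbiting body makes the motion chaotic has been studied, mostly numerically, since the work of Suzuki and Maeda [18]. This paper shows that it does.

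Let $g$ be the Kerr metric with mass $M$ and rotation parameter $|a|<M$. We use Boyer–Lindquist coordinates $(t,r,z,\phi)$, where $z$ is the cosine of the colatitude. A state of a body of unit rest mass is a triple $(x,u,n)$, where $u$ is a future unit timelike vector at $x$ and $n\perp u$ is a unit vector. The momentum is $\mu u$ and the spin is $Sn$. Complete $u,n$ to an oriented orthonormal frame $(u,e_1,e_2,n)$. The motions are the integral curves of the direction field $X$ given by

(1)
$$i_X\,d\alpha=0,\qquad \alpha=\mu\,g(u,dx)+S\,g(e_2,De_1),\qquad \mu=1-\tfrac12\kappa S^2R(n,u,n,u)+S^3\mu_3 .$$

For $\mu\equiv1$ these are exactly the pole-dipole Mathisson–Papapetrou–Dixon equations with Tulczyjew's condition [9],
$$\frac{Dp^a}{d\tau}=-\tfrac12R^a{}_{bcd}\,\dot x^bS^{cd},\qquad \frac{DS^{ab}}{d\tau}=p^a\dot x^b-p^b\dot x^a,\qquad S^{ab}p_b=0 .$$
The constant $\kappa$ measures the spin-induced quadrupole [1, 3]. It equals $1$ for a black hole and is typically between $4$ and $8$ for a neutron star. The term $\mu_3(x,u,n,S)$ accounts for higher multipoles. It may be any smooth function that is invariant under the Killing flows of $g$ and under the equatorial reflection, with $n$ treated as an axial vector.

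Dividing out $t$ and $\phi$ leaves a seven-dimensional phase space. On it the energy $E$ and the axial angular momentum $J$ are first integrals. For $S=0$ this space contains *homoclinic geodesics* [11]: bound equatorial orbits, with $n$ normal to the equatorial plane, that tend to an unstable circular orbit in both time directions.

For an injective map $P$ defined on a set $N$, let $\operatorname{Inv}(N,P)$ be the set of points having a full orbit in $N$. Let $\sigma$ be the shift on $\Sigma_2=\{0,1\}^{\mathbf Z}$.

**Theorem 1.** *Let $|a|<M$ and $\kappa\ne1$. Let $U$ be any sufficiently small connected neighborhood of the closure of a homoclinic geodesic. There is $S_0>0$ such that the following hold for every $0<S<S_0$.*

(a) *In some level set of $(E,J)$ there is a compact subset $N$ of a cross-section on which the Poincaré map $P$ of* (1) *is defined and continuous, and there is a continuous surjection $\Psi:\operatorname{Inv}(N,P)\to\Sigma_2$ with*
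$$\Psi\circ P=\sigma\circ\Psi .$$
*Every periodic sequence is the image of a periodic point of the same period, and all orbits through $\operatorname{Inv}(N,P)$ remain in $U$. In particular, the flow has a compact invariant set of positive topological entropy.*

(b) *If $a\neq0$ and $\mu_3$ is analytic, then every analytic first integral $F$ on $U$ satisfies $dF\wedge dE\wedge dJ=0$.*

The value $\kappa=1$ is special, because the equations are then integrable up to errors of order $S^3$ [3, 16]. Nothing is claimed for that value. Nor does the theorem say that the chaotic orbits have positive measure.

Earlier evidence for chaos is of several kinds. Suzuki and Maeda [18] observed it numerically for $a=0$ and $S$ above roughly $0.63M$, and Hartl [6] found none for realistic spins. Later computations for $a=0$ detected it at $S=10^{-4}M$ [20]; see also [19]. Homoclinic geodesics were proposed as a source of chaos in [2], and Kao and Cho [7] computed a Melnikov function for several such orbits of a spinning particle with $a=0$. However, Rüdiger's integrals [17] survive at first order in $S$, so a proof has to detect an effect of second order.

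For $\kappa\neq1$, Compère, Druart and Vines [3] showed that those integrals cannot be continued to second order within a polynomial ansatz; see also [16], and [15] for tidal quadrupoles. Such results do not produce chaotic orbits, and they leave open the existence of other integrals. Theorem 1 concerns the flow of (1) itself at a fixed spin. For $a\ne0$ this flow has three degrees of freedom.

The proof is divided into six parts:

1. a condition on the linear scattering matrix of a homoclinic loop that forces a semiconjugacy to the shift;
2. a uniform approximation of the Poincaré map near the loop;
3. the variational equation of (1), to first order in $S$;
4. the computation of its scattering matrix by residues;
5. the verification of the condition in part 1;
6. the exclusion of further integrals.

The scattering matrix of a saddle-center loop was introduced for one elliptic direction in [10, 13, 5]. With several elliptic directions it has been used to find homoclinic orbits [8, 4]. In the present problem there are two such directions, the precession of the spin and the vertical oscillation. The first produces the stretching familiar from two degrees of freedom. The second leaves a neutral plane in which orbits could drift away. We remove the drift by choosing the time spent near the circular orbit so that the coupling of the two modes makes this plane hyperbolic. Only $C^0$ bounds on the Poincaré map are then needed, as in the topological proofs of chaos in [14, 21].

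## 1. Scattering matrices and chaos

Consider a smooth system

(2)
$$y'=X_0(y)+O(|\zeta|^2),\qquad \zeta'=A(y)\zeta+O(|\zeta|^3).$$

Here $y$ lies in an open subset of $\mathbf R^2$, $\zeta\in\mathbf C^m$, $A(y)$ is real-linear, and $'=d/d\lambda$. Assume that (2) has a smooth first integral $H$ which is even in $\zeta$, and put $H_0=H(\cdot,0)$. Assume further:

- $y=0$ is a nondegenerate critical point of $H_0$, and $H_0(0)=0$;
- $y=0$ is a saddle of $X_0$ with eigenvalues $\pm\nu$, $\nu>0$, and it has a homoclinic orbit $\gamma$;
- $A(0)=\Lambda=\operatorname{diag}(i\omega_1,\dots,i\omega_m)$, with the $\omega_j$ rationally independent.

The closure of $\{e^{\Lambda\lambda}\}$ is the torus $\mathbf T^m$ of diagonal rotations. The quadratic part $Q(\zeta)$ of $H(0,\zeta)$ is invariant under this torus.

Let $\Phi'=A(\gamma(\lambda))\Phi$ with $\Phi(0)=I$. Since $\gamma$ decays exponentially, the limits $W_\pm=\lim_{\lambda\to\pm\infty}e^{-\Lambda\lambda}\Phi(\lambda)$ exist and are invertible. The *scattering matrix* is $W=W_+W_-^{-1}$.

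Call $(R,\eta_*)\in\mathbf T^m\times\mathbf C^m$ a *hyperbolic pair* for $W$ if

(i) $RW\eta_*=\eta_*$;

(ii) $\Lambda\eta_*$ does not belong to $\mathcal T:=\ker d(Q\circ W)(\eta_*)$;

(iii) the map $L=\operatorname{pr}\circ RW:\mathcal T\to\mathcal T$ has no eigenvalue of modulus one, where $\operatorname{pr}$ is the projection onto $\mathcal T$ along $\Lambda\eta_*$.

If $R_\pm\in\mathbf T^m$, then $(R_-^{-1}RR_+^{-1},R_-^{-1}\eta_*)$ is a hyperbolic pair for $R_+WR_-$. Multiplying $H$ by a nonzero constant does not affect the definition.

**Theorem 2.** *Suppose that $W$ has a hyperbolic pair $(R,\eta_*)$. For all small $\varepsilon>0$, the level $H=\varepsilon^2Q(\eta_*)$ contains a compact set $N$ whose Poincaré map has the semiconjugacy and the periodic points described in Theorem* 1(a). *The orbits through $\operatorname{Inv}(N,P)$ lie in any prescribed neighborhood of $\overline\gamma\times\{0\}$ once $\varepsilon$ is small enough.*

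Choose Morse coordinates near $y=0$ such that $\gamma$ arrives along the positive $y_2$-axis and leaves along the positive $y_1$-axis. After changing the sign of $H$ if necessary, $H_0=y_1y_2$.

Let $\Gamma$ be a short arc transverse to $\gamma$ at $\gamma(0)$, and fix $h\in\mathbf R$. Since $dH_0\ne0$ on $\gamma$, the vector $\eta=W_-\zeta/\varepsilon$ is a coordinate on the section $\{y\in\Gamma,\ H=\varepsilon^2h\}$. Write $P_\varepsilon$ for the Poincaré map in this coordinate, and set
$$\xi(\eta)=h-Q(W\eta).$$

**Proposition 3.** *Let $K$ be a compact subset of $\{\xi>0\}$. For small $\varepsilon$ the map $P_\varepsilon$ is defined and continuous on $K$. Uniformly on $K$ as $\varepsilon\to0$,*
$$P_\varepsilon(\eta)=\exp\big(\Lambda(\lambda_\varepsilon-\nu^{-1}\log\xi(\eta))\big)\,W\eta+o(1),\qquad \lambda_\varepsilon=-2\nu^{-1}\log\varepsilon+\mathrm{const},$$
*and the distance from the corresponding orbit segments to $\overline\gamma\times\{0\}$ tends to zero.*

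This is proved in the next section.

*Proof of Theorem 2.* Take $h=Q(\eta_*)$. By (i) and (ii), $\xi(\eta_*)=0$ and $d\xi(\eta_*)\neq0$. Hence there is a chart $\Theta(s,v)$, with $s\in\mathbf R$ and $v\in\mathcal T$, such that
$$\xi(\Theta(s,v))=s,\qquad \Theta(s,v)=\eta_*+v+O(|s|+|v|^2).$$

Fix a small $\delta>0$, and define $B$ by $e^{-\nu(B-\delta)}=\delta^2$. The times $\tau$ with $\|e^{\Lambda\tau}-R\|\le\delta^2$ form a relatively dense set. So there is $B'$, independent of $\varepsilon$, such that $[\lambda_\varepsilon+B,\lambda_\varepsilon+B']$ contains two such times $\tau_0,\tau_1$ with $|\tau_0-\tau_1|>2\delta$. Put
$$s_i(t)=e^{\nu(\lambda_\varepsilon-\tau_i-t)},\qquad N_i=\{\Theta(s_i(t),v):|t|\le\delta,\ |v|\le\delta\},\qquad N=N_0\cup N_1 .$$
The sets $N_0,N_1$ are compact and disjoint, and $0<\xi\le\delta^2$ on them. They lie in a compact subset of $\{\xi>0\}$ that does not depend on $\varepsilon$. For small $\varepsilon$, Proposition 3 therefore gives
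$$P_\varepsilon\big(\Theta(s_i(t),v)\big)=\eta_*+RWv+t\Lambda\eta_*+O(\delta^2),$$
with a constant independent of $\delta$.

Let $(i_j)\in\Sigma_2$ be periodic, and consider sequences $(t_j,v_j)$ of the same period with $|t_j|,|v_j|\le\delta$. The points $\Theta(s_{i_j}(t_j),v_j)$ form an orbit exactly when

(3)
$$v_{j+1}-RWv_j-t_j\Lambda\eta_*=f_j ,$$

where $f_j$ is a continuous function of the unknowns and $|f_j|\le C\delta^2$.

The linear operator on the left of (3) is invertible, and the supremum norm of its inverse is bounded independently of the period. Indeed, applying $\operatorname{pr}$ gives $v_{j+1}-Lv_j=\operatorname{pr}f_j$. By (iii) this is solved by geometric series in the contracting and expanding subspaces of $L$. The remaining component of (3) determines $t_j$.

For small $\delta$, equation (3) is thus a fixed point problem for a continuous map of the set $\{|t_j|,|v_j|\le\delta\}$ into itself. Brouwer's theorem gives a periodic orbit with itinerary $(i_j)$.

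The itinerary map $\Psi:\operatorname{Inv}(N,P_\varepsilon)\to\Sigma_2$ is continuous and intertwines $P_\varepsilon$ with $\sigma$. Its image is compact and contains all periodic sequences, so it is onto. $\square$

## 2. Approximation of the Poincaré map

*Proof of Proposition 3.* Because $X_0$ annihilates $y_1y_2$, near the origin
$$X_0=\tilde\nu(y)\,(y_1,-y_2),\qquad \tilde\nu(y)=\nu+O(|y|).$$
Fix a small $\delta$. Below, $O$-constants do not depend on $\delta$, and $o(1)$ refers to $\varepsilon\to0$ with $\delta$ fixed.

The loop enters the box $|y_1|,|y_2|\le\delta$ at a time $\lambda_+$ and leaves it at a time $-\lambda_-$, where
$$\lambda_\pm=\nu^{-1}\log(1/\delta)+c_\pm+O(\delta).$$
By continuous dependence, the orbit with coordinate $\eta\in K$ reaches $y_2=\delta$ at time $\lambda_++o(1)$. At that moment $y_1=o(1)$ and

(4)
$$\varepsilon^{-1}e^{-\Lambda\lambda}\zeta=W\eta+O(\delta)+o(1).$$

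Follow the orbit for as long as it stays in the box and the error in (4) stays below $\sqrt\delta$. Conservation of $H$ gives
$$y_1y_2=\varepsilon^2\big(\xi(\eta)+O(\sqrt\delta)+o(1)\big).$$
Hence $y_1,y_2>0$ and $\max(y_1,y_2)\ge c\varepsilon$ for some $c>0$. It follows that
$$(y_1-y_2)'=\tilde\nu(y)(y_1+y_2)+O(\varepsilon^2)>0,$$
so the diagonal is crossed at most once. Before the crossing,
$$(\log y_2)'=-\nu+O(y_2)+O(\varepsilon^2/y_2),$$
and after it,
$$(\log y_1)'=\nu+O(y_1)+O(\varepsilon^2/y_1).$$

Thus $y_2$ first decreases exponentially, and then $y_1$ increases exponentially. The elapsed time is $O(|\log\varepsilon|)$, the integral of $|y|$ is $O(\delta)$, and the integral of $\varepsilon^2/\max(y_1,y_2)$ is $O(\varepsilon)$. By (2), the left side of (4) changes by $O(\delta)+O(\varepsilon^2|\log\varepsilon|)$.

The error in (4) therefore never reaches $\sqrt\delta$, and (4) holds until the orbit leaves through $y_1=\delta$. In particular $y_1y_2=\varepsilon^2(\xi(\eta)+O(\delta)+o(1))$ throughout the passage. Integrating the two logarithmic derivatives shows that the time spent in the box is
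$$\nu^{-1}\log\frac{\delta^2}{\varepsilon^2\xi(\eta)}+O(\delta)+o(1).$$

At the exit $y_2=o(1)$. The orbit then follows $\gamma$ and meets the section transversally after a further time $\lambda_-+o(1)$. During that time $\zeta/\varepsilon$ is multiplied, up to $o(1)$, by
$$\Phi(-\lambda_-)^{-1}=W_-^{-1}e^{\Lambda\lambda_-}+O(\delta).$$
Adding the three times gives the stated formula with error $O(\delta)+o(1)$. Since $\delta$ is arbitrary, the proposition follows. $\square$

## 3. The variational equation

### The equations of motion

Put $e_3=n$, and let $\theta^0,\dots,\theta^3$ be the coframe dual to $(u,e_1,e_2,e_3)$. Set $\upsilon_i=g(e_i,Du)$ for $i=1,2,3$, and $\varpi_j=g(e_j,Dn)$ for $j=1,2$. Cartan's structure equations give

(5)
$$d\alpha=-d\mu\wedge\theta^0+\mu\,\upsilon_i\wedge\theta^i+S\big(\upsilon_1\wedge\upsilon_2-\varpi_1\wedge\varpi_2-\tfrac12R_{12cd}\,\theta^c\wedge\theta^d\big).$$

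On the Euclidean space $u^\perp$ define the tidal tensors
$$\mathcal E_{ij}=R_{i0j0},\qquad \mathcal B_{ij}=\tfrac12\epsilon_{jkl}R_{i0kl}.$$
Normalize $X=d/d\tau$ by $\theta^0(X)=1$. In $i_Xd\alpha=0$, divide the two $\varpi$-components by $S$. The resulting linear system for $X$ is invertible at $S=0$. So on compact sets $X$ is smooth in $S$ for small $S$, including $S=0$. Reading off the components gives

(6)
$$\dot x=u+O(S^2),\qquad \frac{Du}{d\tau}=-S\,\mathcal Bn+O(S^2),\qquad \frac{Dn}{d\tau}=\kappa S\,n\times\mathcal En+O(S^2)\pmod u .$$

Let $Y$ be the Killing–Yano form of the Kerr metric. Split it into the vectors $\mathbf k_i=Y_{i0}$ and $\mathbf b_i=\frac12\epsilon_{ijk}Y_{jk}$, and put $Z=\mathbf k+i\mathbf b$. The standard expression of the Kerr curvature in terms of $Y$ (see [3, (66)]) reads

(7)
$$Z\cdot Z=-\rho^2,\qquad \mathcal E+i\mathcal B=M\rho^{-3}I+3M\rho^{-5}\,Z\otimes Z,\qquad \rho=r+iaz .$$

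The opposite orientation convention changes only the sign of $az$, which will play no role.

We use Marck's frame [12]. It is the oriented orthonormal frame $(f_1,f_2,l)$ of $u^\perp$ determined by
$$\mathbf k=kl,\qquad \mathbf b=b_1f_1+b_3l,\qquad k,b_1>0 .$$
Here $k^2$ is Carter's constant, which is positive on a homoclinic geodesic by (11) below. On equatorial orbits $l$ is normal to the equatorial plane. We choose the sign of $Y$ so that $n=l$ on the given geodesic. Nearby spin directions are described by
$$w=w_1+iw_2=n\cdot f_1+i\,n\cdot f_2 .$$

The Killing–Yano equation gives $(\nabla_uY)(\cdot,u)=0$. By (6), it follows that $D\mathbf k/d\tau=S\,\mathbf b\times\mathcal Bn+O(S^2)$ modulo $u$. Therefore

(8)
$$\dot w=-i\,g\Big(f_2,\frac{Df_1}{d\tau}\Big)w+S\Big[\kappa\,n\times\mathcal En-\frac{n\cdot l}{k}\,\mathbf b\times\mathcal Bn\Big]_\perp+O(S^2),$$

where $[\,\cdot\,]_\perp$ is the $f_1$-component plus $i$ times the $f_2$-component.

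Modulo terms quadratic in $z$, formula (7) gives $b_1^2=r^2+k^2$ and $b_3=-arz/k$. In Marck's frame it also gives
$$\mathcal E_{11}-\mathcal E_{22}=-\frac{3Mb_1^2}{r^5},\qquad \mathcal E_{13}=\frac{3Mb_1az(r^2+5k^2)}{kr^6},$$
$$\mathcal B_{13}=\frac{3Mb_1k}{r^5},\qquad \mathcal B_{33}=-\frac{3Maz(3r^2+5k^2)}{r^6}.$$
The entries with indices $12$ and $23$ vanish, and $\mathcal B_{11},\mathcal B_{22}=O(z)$. To first order in $(w,z)$,

(9)
$$\begin{aligned}
[n\times\mathcal En]_\perp&=i\big((\mathcal E_{22}-\mathcal E_{33})w+(\mathcal E_{11}-\mathcal E_{22})w_1+\mathcal E_{13}\big),\\
[\mathbf b\times\mathcal Bn]_\perp&=i\big(-b_1\mathcal B_{13}w_1+b_3\mathcal B_{13}-b_1\mathcal B_{33}\big).
\end{aligned}$$

### Reduction

In (1), take $e_1$ to be the normalized projection of $f_1$ onto $n^\perp$. Then $\alpha$ is invariant under the symmetries, and $E=-\alpha(\partial_t)$ and $J=\alpha(\partial_\phi)$ are conserved.

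On a level set of $J$ in the reduced space, use the coordinates $y=(r,u_r)$ and $(w,z,u_z)$. Use the time $\lambda$ defined by $d\tau=(r^2+a^2z^2)\,d\lambda$. The equatorial reflection sends $Y$ to $-Y$. It therefore fixes $y$ and changes the sign of $(w,z,u_z)$. So the system has the form (2), with the even first integral $E$.

For $S=0$, equatorial motion satisfies

(10)
$$r'^2=\mathcal R(r):=-\beta r^4+2Mr^3-\Upsilon^2r^2+2Mk^2r,$$

where
$$\beta=1-E^2,\qquad k=|J-aE|,\qquad \Upsilon^2=J^2+a^2\beta,\qquad\Upsilon>0.$$
The linearized vertical motion is $z'=u_z$, $u_z'=-\Upsilon^2z$. Thus $q=z-iu_z/\Upsilon$ satisfies $q'=i\Upsilon q$. By [12], the spin precesses according to $w'=-i\psi'w$, where
$$\psi'=\frac{c\,r^2}{r^2+k^2},\qquad c^2=\big(E(J-aE)+a\big)^2=\Upsilon^2-\beta k^2 .$$
The sign of $c$ will not matter.

On a homoclinic geodesic, $\mathcal R=\beta r(r-r_0)^2(r_1-r)$ with $\beta>0$ and $r_0<r_1$. Comparing coefficients gives

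(11)
$$2M=\beta(2r_0+r_1),\qquad \Upsilon^2=\beta r_0(r_0+2r_1),\qquad 2Mk^2=\beta r_0^2r_1 .$$

Let $\psi_0$ be the value of $\psi'$ at $r_0$. From (11),

(12)
$$1-\frac{c^2}{\Upsilon^2}=\frac{r_0r_1}{(2r_0+r_1)(r_0+2r_1)}\in\big(0,\tfrac19\big],\qquad \psi_0^2=Mr_0,\qquad \frac{\Upsilon^2}{\psi_0^2}=\frac{2(r_0+2r_1)}{2r_0+r_1}>2 .$$

With $\Delta=r^2-2Mr+a^2$, we have $r'=\Delta u_r$ and $\partial_E\mathcal R=2\Delta t'>0$. Since $\mathcal R''(r_0)>0$, the circular orbit is a nondegenerate saddle of $E$ in the $y$-plane. Its exponent satisfies $\nu^2=\beta r_0(r_1-r_0)$.

The loop is part of a level curve of $E$. Hence the saddle and the loop persist, and depend smoothly on $(S,J)$, for small $S$ and for $J$ in a small compact interval around its given value. We put the apocenter at $\lambda=0$ and take $\psi(0)=0$. All estimates below are uniform in $J$.

**Lemma 4.** *The ratio $\Upsilon/\psi_0$ is not constant on any interval of values of $J$.*

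*Proof.* Otherwise $r_1/r_0$ is constant, by (12). Then (11) gives $c^2=C_1^2r_0$, $k=C_2r_0$ and $E^2=1-C_3/r_0$, with positive constants $C_i$. So
$$a=\pm c\pm Ek=\pm C_1\sqrt{r_0}\pm C_2\sqrt{r_0^2-C_3r_0}.$$
The right side is a nonconstant analytic function of $r_0$, and $a$ is fixed. Thus $r_0$ is constant, and so is $J=aE\pm k$, a contradiction. $\square$

Substitute (9) in (8) and pass to the time $\lambda$. The normal variational equation along the loop becomes

(13)
$$\begin{aligned}
w'&=-i\big(\psi'+O_{\mathbf R}(S)\big)w+3iMS\Big((1-\kappa)\frac{r^2+k^2}{r^3}\operatorname{Re}w-\frac ak\,G(r)\operatorname{Re}q\Big)+O(S^2),\\
q'&=i\Upsilon q+O(S),
\end{aligned}$$

where
$$G(r)=\frac{\sqrt{r^2+k^2}\,\big((2-\kappa)r^2+5(1-\kappa)k^2\big)}{r^4}.$$
Here $O_{\mathbf R}(S)$ is a real coefficient, and the other error terms are real-linear in $(w,q)$. The quantities $r,k,\psi,\Upsilon$ refer to the geodesic loop.

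### The symplectic form

Write $\alpha=-E\,dt+J\,d\phi+\alpha'$, and let $\Omega=d\alpha'$ on the level set of $J$. Then (1) gives $i_X\Omega=-t'\,dE$, so $L_X\Omega=-dt'\wedge dE$. Since $E$ is even, $dE$ vanishes on vectors normal to the $y$-plane. This has two consequences:

- equation (13) preserves the restriction of $\Omega$ to the normal spaces;
- at the saddle, $Q(\zeta)$ is a nonzero constant multiple of $\Omega(\Lambda\zeta,\zeta)$.

By (5), the restriction of $\Omega$ to the normal spaces is

(14)
$$du_z\wedge dz-S\,dw_1\wedge dw_2+\big(\text{terms of size }O(S)\text{ containing }dz\text{ or }du_z\big).$$

If $a\ne0$, we shall apply Theorem 2 with $m=2$.

If $a=0$, the other two components of the angular momentum are conserved as well, and they are odd under the reflection. For $S=0$ their common zero set is $z=u_z=0$, and it is cut out regularly. For small $S$ it is therefore an invariant graph over $(y,w)$, on which $(z,u_z)=O(S|w|)$. We restrict the system to this graph and take $m=1$. The first equation of (13) remains valid there, and (14) becomes $-S(1+O(S))\,dw_1\wedge dw_2$.

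## 4. Residue computations

**Proposition 6.** *Let $a\ne0$ and $\kappa\neq1$. For small $S>0$ there are linear normal coordinates $(\zeta_1,\zeta_2)$ in which, at the saddle,*
$$\Omega(\zeta,\tilde\zeta)=\sum\operatorname{Im}(\bar\zeta_j\tilde\zeta_j),\qquad \Lambda=\operatorname{diag}(i\omega_1,i\omega_2),\qquad |\omega_1|=|\psi_0|+O(S),\quad|\omega_2|=\Upsilon+O(S).$$
*The matrix $W$ is symplectic. After multiplication on both sides by elements of $\mathbf T^2$, its blocks are*
$$\begin{aligned}
W_{11}\zeta&=\zeta+S(i\vartheta\zeta+p_0\bar\zeta)+O(S^2),& W_{12}\zeta&=S^{3/2}(-\bar p_1\zeta+p_2\bar\zeta)+O(S^{5/2}),\\
W_{21}\zeta&=S^{3/2}(p_1\zeta+p_2\bar\zeta)+O(S^{5/2}),& W_{22}\zeta&=\zeta+O(S),
\end{aligned}$$
*where $\vartheta$ is real and $p_0p_1p_2\ne0$. For $a=0$ the same holds with the single block $W_{11}$, and $p_0\neq0$.*

*Proof.* We treat $a\ne0$. For $a=0$, omit everything involving $q$.

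*Step 1: reduction to three integrals.* By (12), for $S=0$ the normal eigenvalues $\pm i\psi_0,\pm i\Upsilon$ at the saddle are simple. For small $S>0$ they remain imaginary, because the form (14) is nondegenerate and invariant. A constant change of variables $I+SC_1+O(S^2)$ puts the normal linearization at the saddle in diagonal form. If the matrix of (13) is $A_0+SA_1+O(S^2)$, the new matrix is
$$A_0+S\big(A_1+[A_0,C_1]\big)+O(S^2).$$

Split this matrix into its part in the Lie algebra of $\mathbf T^2$ and a remainder. The remainder vanishes for $S=0$, and it vanishes at the saddle for all $S$. So it has the form $S\hat A+O(S^2e^{-c'|\lambda|})$, with $c'>0$ and $\hat A$ exponentially decaying. Put $U_0=\operatorname{diag}(e^{-i\psi},e^{i\Upsilon\lambda})$. The rotation generated by the first part is $U_0+O(S|\lambda|)$. Variation of constants shows that, up to factors from $\mathbf T^2$,

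(15)
$$W=I+S\int_{-\infty}^{\infty}U_0^{-1}\hat AU_0\,d\lambda+O(S^2).$$

For a function $f(\lambda)=c_\pm e^{i\omega\lambda}+O(e^{-c'|\lambda|})$ as $\lambda\to\pm\infty$, with $\omega\ne0$, define
$$\int^*f=\lim_{\delta\downarrow0}\int_{-\infty}^\infty e^{-\delta|\lambda|}f\,d\lambda .$$
Integration by parts shows that the derivative of such a function has integral zero. Since $U_0^{-1}[A_0,C_1]U_0=-(U_0^{-1}C_1U_0)'$, the commutator does not contribute to the three coefficients we need.

These coefficients are the antilinear part of the $ww$-block of the integral in (15), and the linear and antilinear parts of its $wq$-block. By (13) they equal
$$\tfrac32iM(1-\kappa)\int^*f_0\qquad\text{and}\qquad-\frac{3iMa}{2k}\int^*f_\pm ,$$
where
$$f_0=\frac{r^2+k^2}{r^3}\,e^{2i\psi},\qquad f_\pm=G(r)\,e^{i(\psi\pm\Upsilon\lambda)} .$$
The asymptotic frequencies $2\psi_0$ and $\psi_0\pm\Upsilon$ are nonzero by (12).

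*Step 2: reduction to residues.* From here on let $x=1/r$. By (10),

(16)
$$x'^2=-\beta+2Mx-\Upsilon^2x^2+2Mk^2x^3,\qquad x=\frac1{r_1}+\Big(\frac1{r_0}-\frac1{r_1}\Big)\tanh^2\frac{\nu\lambda}2 .$$

The function $\varphi=\sqrt{1+k^2x^2}\,e^{i\psi}$ satisfies
$$\frac{\varphi'}{\varphi}=\frac{k^2xx'+ic}{1+k^2x^2}.$$
At a complex zero of $1+k^2x^2$, equation (16) gives $x'^2=c^2/k^2$, so $k^2xx'=\pm ic$. The zero is therefore simple, and $\varphi'/\varphi$ has residue $0$ or $1$ there. At a pole of $x$ the residue is $-2$. Thus $\varphi$ is meromorphic on $\mathbf C$, with poles only at those of $x$.

Moreover, $\varphi'/\varphi$ has period $2\pi i/\nu$ and tends exponentially to $i\psi_0$ as $\operatorname{Re}\lambda\to\pm\infty$. It follows that each of
$$f_0=x\varphi^2,\qquad f_\pm=\big((2-\kappa)x+5(1-\kappa)k^2x^3\big)\varphi\,e^{\pm i\Upsilon\lambda}$$
satisfies $f(\lambda+2\pi i/\nu)=e^{-2\pi\omega/\nu}f(\lambda)$, where $\omega$ is its asymptotic frequency. Its only pole in the strip $0\le\operatorname{Im}\lambda\le2\pi/\nu$ is $\lambda_*=i\pi/\nu$.

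Subtracting the derivative of $(c_1+c_2\tanh\frac{\nu\lambda}2)e^{i\omega\lambda}$, with suitable constants, makes $f$ decay at both ends of the strip. This changes neither $\int^*f$ nor the residue. Integration around the strip then gives

(17)
$$(1-e^{-2\pi\omega/\nu})\int^*f=2\pi i\operatorname{Res}_{\lambda_*}f .$$

*Step 3: the residues.* Put $s=\lambda-\lambda_*$. The function $r$ is even in $s$, vanishes at $s=0$, and satisfies $r''=\mathcal R'(r)/2$. Hence
$$r=\tfrac12Mk^2s^2\big(1-\tfrac1{12}\Upsilon^2s^2+O(s^4)\big),$$
$$\tilde\psi:=\int_0^s\frac{c\,r^2\,ds}{r^2+k^2}=\tfrac1{20}cM^2k^2s^5\big(1-\tfrac5{42}\Upsilon^2s^2+O(s^4)\big).$$
Replace $\psi$ by the odd function $\tilde\psi$, and take the branch of $\sqrt{r^2+k^2}$ equal to $k$ at $s=0$. This multiplies each $f$ by a nonzero constant. Only the odd part of $f$ contributes to the residue. Thus

(18)
$$\operatorname{Res}f_0=2ik^2\operatorname{Res}(x^3\tilde\psi)=\frac{4ic}{5Mk^2}\ne0 .$$

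Next,
$$G=5(1-\kappa)k^3x^4+\mathrm{const}\cdot x^2+O(1),\qquad \operatorname{Res}f_\pm=i\operatorname{Res}\big(G\,(\tilde\psi\cos\Upsilon s\pm\sin\Upsilon s)\big).$$
The product $x^2\tilde\psi$ is holomorphic, and
$$\operatorname{Res}(x^4\tilde\psi\cos\Upsilon s)=\frac{4c\Upsilon^2}{5M^2k^6}\Big(\frac13-\frac5{42}-\frac12\Big)=-\frac{8c\Upsilon^2}{35M^2k^6}.$$

Let $j_n=\operatorname{Res}(x^n\sin\Upsilon s)$. Since $\operatorname{Res}((x^n)''\sin\Upsilon s)=-\Upsilon^2j_n$, equation (16) yields
$$n(2n+1)Mk^2j_{n+1}=(n^2-1)\Upsilon^2j_n-n(2n-1)Mj_{n-1}+n(n-1)\beta j_{n-2}.$$
Starting from $j_0=0$ and $j_1=2\Upsilon/(Mk^2)$, and using $\beta k^2=\Upsilon^2-c^2$, we obtain
$$j_2=0,\qquad j_3=-\frac{3j_1}{5k^2},\qquad j_4=\frac{4\Upsilon(\Upsilon^2-5c^2)}{35M^2k^6}.$$
Therefore

(19)
$$\operatorname{Res}f_\pm=\frac{4i(1-\kappa)\Upsilon}{7M^2k^3}\Big(-2c\Upsilon\pm(\Upsilon^2-5c^2)\Big).$$

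By (12), $5c^2-\Upsilon^2\ge\frac{31}9\Upsilon^2>2|c|\Upsilon$. So both residues are nonzero. By (17), all three coefficients of Step 1 are nonzero.

*Step 4: normalization.* The two eigenplanes at the saddle are $\Omega$-orthogonal. By (14), $\Omega$ takes the standard form after we multiply the first coordinate by $S^{1/2}(1+O(S))$, multiply the second by $\Upsilon^{1/2}(1+O(S))$, and conjugate either one if necessary. Then $W_{12}$ has the stated form, since conjugation at most interchanges its linear and antilinear parts. Also $W_{11},W_{22}=I+O(S)$, and $p_0\ne0$.

The matrix $W$ is symplectic because (13) preserves $\Omega$. The identity
$$\Omega(W_{11}\zeta_1,W_{12}\zeta_2)+\Omega(W_{21}\zeta_1,W_{22}\zeta_2)=0$$
gives the formula for $W_{21}$. Finally, $\det W_{11}=1-\det W_{21}=1+O(S^3)$, which shows that $\vartheta$ is real. $\square$

## 5. A hyperbolic pair for $W$

We may take $Q=\frac12\sum\omega_j|\zeta_j|^2$. Write $\langle\zeta,\tilde\zeta\rangle=\operatorname{Re}(\bar\zeta\tilde\zeta)$.

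Suppose that $(R,\eta)$ satisfies (i) and (ii). Then $RW$ maps $\mathcal T$ to $\ker dQ(\eta)$, and this kernel contains $\Lambda\eta$. Hence $L$ maps $\mathcal T$ into
$$\mathcal T_0=\mathcal T\cap\ker dQ(\eta),$$
and it suffices to check (iii) on $\mathcal T_0$. The vector $\Lambda\eta$ spans the null space of $\Omega$ on $\ker dQ(\eta)$, and $\mathcal T_0$ is a complement to it. So $\Omega$ is nondegenerate on $\mathcal T_0$, and $L|_{\mathcal T_0}$ preserves it.

**Proposition 7.** *For all small $S>0$, the matrix $W$ of Proposition 6 has a hyperbolic pair.*

*Proof.* For $|\eta_1|=1$,

(20)
$$|W_{11}\eta_1|^2=1+2S\operatorname{Re}(p_0\bar\eta_1^2)+O(S^2).$$

If $m=1$, choose a simple solution $\eta_1$ of $|W_{11}\eta_1|=1$. Let $R$ rotate $W_{11}\eta_1$ to $\eta_1$. Then (i) and (ii) hold and $\mathcal T_0=0$, so we are done.

Now let $m=2$, and put $\omega=\omega_2/\omega_1$. By (12), $\omega^2-1$ is bounded away from zero.

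*Fixed vectors.* Let $|\chi-\pi|\le S^{1/2}$. For $|\eta_1|=1$ define

(21)
$$\eta_2=(e^{-i\chi}-W_{22})^{-1}W_{21}\eta_1=-\tfrac12W_{21}\eta_1+O(S^2).$$

Then $|(W\eta)_1|^2$ is a quadratic form in $\eta_1$ with the expansion (20). The equation $|(W\eta)_1|=1$ therefore has two simple solutions, continuous in $\chi$, of the form
$$\eta_1=\eta^0+O(S)\qquad\text{and}\qquad\eta_1=i\eta^0+O(S),\qquad\text{where } p_0(\bar\eta^0)^2=i|p_0| .$$
For each of them, (i) holds with $R=\operatorname{diag}(e^{i\chi_1},e^{i\chi})$ for some $\chi_1=O(S)$. Set
$$d=2\operatorname{Im}(p_0\bar\eta_1^2)=\pm2|p_0|+O(S),\qquad p=(1-\omega)p_1\eta_1-(1+\omega)p_2\bar\eta_1 .$$

*The plane $\mathcal T_0$.* Write a tangent vector as $v=(v_1,v_2)$, with $v_1=(v_\parallel+iv_\perp)\eta_1$. Proposition 6 gives
$$\langle(W\eta)_1,(Wv)_1\rangle-\langle\eta_1,v_1\rangle=Sd\,v_\perp+\langle\eta_1,W_{12}v_2\rangle+O(S^2|v_1|+S^{5/2}|v_2|),$$
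$$\langle(W\eta)_2,(Wv)_2\rangle-\langle\eta_2,v_2\rangle=\langle W_{21}\eta_1,v_2\rangle+O(S^3|v_1|+S^{5/2}|v_2|).$$
Adding $\omega$ times the second line to the first, we get
$$\omega_1^{-1}\,d(Q\circ W-Q)(\eta)\,v=Sd\,v_\perp-S^{3/2}\langle p,v_2\rangle+O(S^2|v_1|+S^{5/2}|v_2|).$$
For $v=\Lambda\eta$ this equals $Sd\,\omega_1+O(S^2)\neq0$, which proves (ii).

We also have $\omega_1^{-1}dQ(\eta)v=v_\parallel+\omega\langle\eta_2,v_2\rangle$. So $v_2$ is a coordinate on $\mathcal T_0$, and on that plane

(22)
$$v_\parallel=O(S^{3/2})|v_2|,\qquad v_\perp=S^{1/2}\frac{\langle p,v_2\rangle}{d}+O(S^{3/2})|v_2| .$$

*The map $L$.* Let $v\in\mathcal T_0$ with $|v_2|=1$, and write $\hat v=Lv=RWv+t\Lambda\eta$. The two components give
$$\hat v_\perp=v_\perp+\omega_1t+O(S^{3/2}),$$
$$\hat v_2=e^{i\chi}\big(W_{22}v_2+v_\perp W_{21}(i\eta_1)\big)+i\omega_2t\,\eta_2+O(S^3).$$
Since $\hat v$ also satisfies (22), these equations imply $t=O(S^{1/2})$ and $\hat v_2=-v_2+O(S^{1/2})$. Then (22) gives $\hat v_\perp=-v_\perp+O(S)$, and so $\omega_1t=-2v_\perp+O(S)$. By (21),
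$$i\omega_2t\,\eta_2=-e^{i\chi}\,i\omega v_\perp W_{21}\eta_1+O(S^{5/2}).$$
Finally, $W_{21}(i\eta_1)-i\omega W_{21}\eta_1=iS^{3/2}p+O(S^{5/2})$. We conclude that

(23)
$$\hat v_2=e^{i\chi}\Big(W_{22}v_2+\frac{iS^2}{d}\,p\,\langle p,v_2\rangle\Big)+O(S^{5/2}).$$

Write this map as $v_2\mapsto\ell_1v_2+\ell_2\bar v_2$, and let $\ell_*$ be the antilinear coefficient of $W_{22}$. By (23),
$$\ell_1=e^{i\chi}(1+O(S)),\qquad e^{-i\chi}\ell_2=\ell_*+\frac{iS^2p^2}{2d}+O(S^{5/2}).$$

We have no formula for $\ell_*$, but it is the same for the two solutions $\eta_1$ and does not depend on $\chi$. Put $q_1=(1-\omega)p_1\eta^0$ and $q_2=(1+\omega)p_2\bar\eta^0$. Up to $O(S)$, the two solutions have
$$\frac{p^2}{d}=\frac{(q_1-q_2)^2}{2|p_0|}\qquad\text{and}\qquad\frac{p^2}{d}=\frac{(q_1+q_2)^2}{2|p_0|}.$$
These numbers differ by $2(1-\omega^2)p_1p_2/|p_0|$, which is bounded away from zero. Hence, for at least one of the two solutions, $\ell_2\ne0$ on the whole interval $|\chi-\pi|\le S^{1/2}$.

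For that solution, the intermediate value theorem gives a $\chi$ in the interval at which $\ell_1$ is real. The determinant is $|\ell_1|^2-|\ell_2|^2=1$, so the trace has modulus $2|\ell_1|>2$. This proves (iii). $\square$

*Proof of Theorem 1(a).* Choose the interval of values of $J$, and then $S_0$, so small that all the loops lie in $U$ and Propositions 6 and 7 apply. Let $0<S<S_0$.

If $a\ne0$, Lemma 4 shows that, after decreasing $S_0$, the ratio $\omega_2/\omega_1$ is a nonconstant continuous function of $J$. It is therefore irrational for uncountably many $J$, and we fix one of them. If $a=0$, any $J$ in the interval will do.

Let $H$ be $E$ minus its value at the saddle. All assumptions of Section 1 hold, and Proposition 7 provides a hyperbolic pair. Theorem 2 gives $N$, $\Psi$ and the periodic points. The return time is bounded on $N$, so the flow has positive entropy on the compact invariant set generated by $\operatorname{Inv}(N,P)$. $\square$

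## 6. First integrals

The following argument uses the lowest-order terms of an integral, as in Ziglin's method [22].

*Proof of Theorem 1(b).* Fix $J$ with $\omega_2/\omega_1$ irrational, and restrict $F$ to this level set. On the arc $\Gamma\times\{0\}$ the energy is a coordinate, so $F=f(E)$ there, with $f$ analytic. By invariance and analytic continuation, $F-f(E)$ vanishes on a neighborhood of $\overline\gamma$ in the plane $\zeta=0$.

Suppose that $F-f(E)$ is not identically zero near the loop. Its lowest nonzero homogeneous term in $\zeta$, say $F_*(y,\zeta)$, has positive degree. It is a first integral of
$$y'=X_0(y),\qquad \zeta'=A(y)\zeta .$$
If $F_*$ vanishes for all $y\in\gamma$, then it is analytically divisible by $H_0$. This is true also at the saddle, because $\gamma$ contains half of each branch of $\{H_0=0\}$. After finitely many divisions we may assume that $F_*$ does not vanish identically over $\gamma$.

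The polynomial $F_0=F_*(0,\cdot)$ is invariant under $e^{\Lambda\lambda}$, and hence under $\mathbf T^2$. Letting $\lambda\to\pm\infty$ along $\gamma$ gives
$$F_0(W_\pm\zeta)=F_*(\gamma(0),\zeta).$$
Thus $F_0\ne0$ and $F_0\circ W=F_0$.

Let $\mathfrak g$ be the Lie algebra of the stabilizer of $F_0$ in $\mathrm{Sp}(4,\mathbf R)$. It is invariant under $\mathbf T^2$ and contains $W\Lambda W^{-1}$, with $W$ normalized as in Proposition 6. The lower left block of that matrix is
$$\zeta\mapsto iS^{3/2}\big((\omega_1-\omega_2)p_1\zeta-(\omega_1+\omega_2)p_2\bar\zeta\big)+O(S^{5/2}).$$
Both its linear and its antilinear part are nonzero. So the complexification of $\mathfrak g$ contains the root spaces of all four short roots. These generate the whole algebra, and therefore $\mathfrak g=\mathfrak{sp}(4,\mathbf R)$. The group $\mathrm{Sp}(4,\mathbf R)$ is connected and transitive on nonzero vectors, so $F_0$ is constant. This is impossible for a nonzero homogeneous polynomial of positive degree.

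Hence $F=f(E)$ near the loop, and $dF\wedge dE\wedge dJ$ vanishes near the saddle in this level set of $J$. The Taylor coefficients of this form in $(y,w,z,u_z)$ at the saddle are analytic functions of $J$. They vanish for uncountably many $J$, so they vanish identically. Since $U$ is connected, $dF\wedge dE\wedge dJ=0$ on $U$. $\square$

## References

1. I. Bailey and W. Israel, *Lagrangian dynamics of spinning particles and polarized media in general relativity*, Comm. Math. Phys. **42** (1975), 65–82.
2. L. Bombelli and E. Calzetta, *Chaos around a black hole*, Classical Quantum Gravity **9** (1992), 2573–2599.
3. G. Compère, A. Druart and J. Vines, *Generalized Carter constant for quadrupolar test bodies in Kerr spacetime*, SciPost Phys. **15** (2023), 226; arXiv:2302.14549.
4. W. Giles, J. S. W. Lamb and D. Turaev, *On homoclinic orbits to center manifolds of elliptic–hyperbolic equilibria in Hamiltonian systems*, Nonlinearity **29** (2016), 3148.
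5. C. Grotta Ragazzo, *Nonintegrability of some Hamiltonian systems, scattering and analytic continuation*, Comm. Math. Phys. **166** (1994), 255–277.
6. M. D. Hartl, *Dynamics of spinning test particles in Kerr spacetime*, Phys. Rev. D **67** (2003), 024005.
7. J.-K. Kao and H. T. Cho, *The onset of chaotic motion of a spinning particle around the Schwarzschild black hole*, Phys. Lett. A **336** (2005), 159–166.
8. O. Koltsova, L. Lerman, A. Delshams and P. Gutiérrez, *Homoclinic orbits to invariant tori near a homoclinic orbit to center-center-saddle equilibrium*, Phys. D **201** (2005), 268–290.
9. H. P. Künzle, *Canonical dynamics of spinning particles in gravitational and electromagnetic fields*, J. Math. Phys. **13** (1972), 739–744.
10. L. M. Lerman, *Hamiltonian systems with loops of a separatrix of a saddle-center*, Selecta Math. Soviet. **10** (1991), 297–306.
11. J. Levin and G. Perez-Giz, *Homoclinic orbits around spinning black holes. I. Exact solution for the Kerr separatrix*, Phys. Rev. D **79** (2009), 124013.
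12. J.-A. Marck, *Solution to the equations of parallel transport in Kerr geometry; tidal tensor*, Proc. Roy. Soc. London Ser. A **385** (1983), 431–438.
13. A. Mielke, P. Holmes and O. O'Reilly, *Cascades of homoclinic orbits to, and chaos near, a Hamiltonian saddle-center*, J. Dynam. Differential Equations **4** (1992), 95–126.
14. K. Mischaikow and M. Mrozek, *Chaos in the Lorenz equations: a computer-assisted proof*, Bull. Amer. Math. Soc. **32** (1995), 66–72.
15. P. Ramond, *Quadrupolar tidal effects destroy the integrability of black hole geodesics: analytic proof and numerical evidence of chaos*, arXiv:2607.27129.
16. P. Ramond, S. Isoyama and A. Druart, *Symplectic mechanics of relativistic spinning compact bodies. III*, arXiv:2601.06416.
17. R. Rüdiger, *Conserved quantities of spinning test particles in general relativity. I, II*, Proc. Roy. Soc. London Ser. A **375** (1981), 185–193; **385** (1983), 229–239.
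18. S. Suzuki and K. Maeda, *Chaos in Schwarzschild spacetime: the motion of a spinning particle*, Phys. Rev. D **55** (1997), 4848–4859.
19. D.-D. Yuan et al., *Astrophysically realistic secondary spins trigger chaos in Schwarzschild spacetime and discernible gravitational wave signatures*, arXiv:2604.20533.
20. O. Zelenka, G. Lukes-Gerakopoulos, V. Witzany and O. Kopáček, *Growth of resonances and chaos for a spinning test particle in the Schwarzschild background*, Phys. Rev. D **101** (2020), 024037.
21. P. Zgliczyński and M. Gidea, *Covering relations for multidimensional dynamical systems*, J. Differential Equations **202** (2004), 32–58.
22. S. L. Ziglin, *Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I*, Funct. Anal. Appl. **16** (1982), 181–189.
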